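# A Hardy–Ramanujan formula for sand piles and ice piles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latapy, Mantaci, Morvan and Phan gave recursive formulae for the size of the sand pile lattice SPM(n). We prove a complete asymptotic expansion, whose first terms are
$$|SPM(n)|=0.19056\ldots\; n^{-3/4}\,e^{2.04081\ldots\sqrt n}\,\bigl(1-0.2333\ldots\, n^{-1/2}+O(n^{-1})\bigr),$$
with all three constants in closed form. More generally, we count the ice pile lattices $IPM_k(n)$ with relative error $O(n^{-1/2})$ uniformly in $k$. This formula interpolates between sand piles and the Hardy–Ramanujan formula. We also find the limit shape, and we compute the exact counts in time optimal up to one logarithmic factor.

## 1. Introduction

A *move* on a partition replaces two parts $u\ge v+2$ by $u-1$ and $v+1$, where $v=0$ is permitted. In the ice pile model with parameter $k\ge1$ [GMP], a move is allowed in two cases:

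- (*fall*) no part lies strictly between $v$ and $u$;
- (*slide*) $u=v+2$, and fewer than $k$ parts equal $v+1$.

Let $IPM_k(n)$ be the set of partitions reachable from $(n)$. We call them *ice piles* and put $a_k(n)=|IPM_k(n)|$. Then $IPM_1(n)=SPM(n)$. For $k\ge n$, $a_k(n)$ is the partition number $p(n)$.

### Previous results

- Goles, Morvan and Phan [GMP] characterised ice piles by forbidden patterns.
- Latapy, Mantaci, Morvan and Phan [LMMP] constructed $SPM(n+1)$ from $SPM(n)$ by duplicating parts of the lattice. They deduced two recursive formulae for $a_1(n)$, but no estimate of its growth.
- Corteel and Gouyou-Beauchamps [CG] found generating functions for ice piles and bounds on $a_k(n)$ for large $n$. These are the best asymptotic results I know of. I did not have access to the full text of [CG], and nothing below depends on it.
- Fang and Mantaci [FM] gave another recursion, which computes $a_1(n)$ in $O(n^3\log n)$ arithmetic operations. Expanding the known $q$-series term by term is faster and takes $O(n^2)$ bit operations.

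For comparison, $a_k(n)$ lies between the numbers of partitions of $n$ with all multiplicities at most $k$ and at most $k+1$. Those classes have product generating functions, and their asymptotics are known for fixed $k$ [Ha] and for growing $k$ [Reg]. For sand piles this only places $n^{-1/2}\log a_1(n)$ asymptotically between $\pi/\sqrt3=1.81\ldots$ and $2\pi/3=2.09\ldots$.

### New results

Put $K=k+1$ and $[m]=[m]_y=1+y+\dots+y^{m-1}$. For $y\ge0$, let $\Lambda_k(y)$ be the larger root of
$$\Lambda^2-([K]+y^k)\Lambda+y^k=0 .$$
Define
$$A_k=\int_0^1\log\Lambda_k(y)\,\frac{dy}y,\qquad D_k=\frac{\sqrt{k+1}}{(k^2+4k)^{1/4}},\qquad \Theta(s)=e^{\pi^2/(6s)}\prod_{j\ge1}(1-e^{-js}).$$

To my knowledge, the following four theorems are new, including for $k=1$.

**Theorem 1 (uniform formula).** For all $n,k\ge1$, with an absolute implied constant,
$$a_k(n)=D_k\,\Theta\!\left(K\sqrt{A_k/n}\right)\frac{\sqrt{A_k}}{2\sqrt2\,\pi n}\;e^{2\sqrt{A_kn}}\,\bigl(1+O(n^{-1/2})\bigr).$$

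**Theorem 2 (complete expansion).** There are constants $c_{k,j}$ such that, for fixed $k,L\ge1$,
$$a_k(n)=\frac1{2\sqrt\pi}\left(\frac{A_k}{k^2+4k}\right)^{1/4}\frac{e^{2\sqrt{A_kn}}}{n^{3/4}}\left(1+\sum_{j=1}^{L-1}\frac{c_{k,j}}{n^{j/2}}+O_{k,L}(n^{-L/2})\right).$$
For sand piles, with $\varphi=(1+\sqrt5)/2$,
$$A_1=\frac{\pi^2}{60}-\log^2\varphi+2\log2\,\log\varphi+\frac{\log^22}2+\operatorname{Li}_2\!\left(\frac{3-\sqrt5}4\right)=1.041226\ldots,$$
$$c_{1,1}=\left(\frac18+\frac38\log\varphi-\frac{19}{24\sqrt5}\right)\sqrt{A_1}-\frac3{16\sqrt{A_1}}=-0.2333\ldots.$$

For example, two terms give $a_1(50)\approx18131$. The true value is $18172$ (OEIS A056219).

**Theorem 3 (limit shape).** Fix $k$ and $B>0$, and put $\tau=\sqrt{A_k/n}$. Let $\lambda$ be uniform in $IPM_k(n)$, and let $\lambda'_m$ be its number of parts that are at least $m$. There is $C=C(k,B)$ such that, with probability $1-O(n^{-B})$,
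$$\sup_{m\ge1}\left|\lambda'_m-\tau^{-1}\log\Lambda_k(e^{-m\tau})\right|\le Cn^{1/4}\sqrt{\log n}.$$

Thus a typical sand pile has about $0.943\sqrt n$ columns. After scaling both axes by $\tau$, its limiting height $h$ at position $u$ satisfies
$$e^{-h}=\frac{e^u(e^u-1)}{2e^u-1},\qquad 0<u\le2\log\varphi .$$

**Theorem 4 (exact counting).** For fixed $k$, the list $a_k(1),\dots,a_k(n)$ can be computed in $O(n^{3/2}\log n)$ bit operations. The length of this list in bits is of order $n^{3/2}$.

The proofs express the generating function as a product of slowly varying matrices. Kane and Rhoades [KR] analysed such a product for partitions without sequences. Here we need estimates that hold in a complex sector, to all orders, and (for the leading term) uniformly in $k$. We extract coefficients by Wright's form of the circle method [Wr]. Theorem 3 uses Fristedt's conditioning device [Fr].

In Sections 3–5, constants are independent of $k$ unless $k$ is said to be fixed.

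## 2. A transfer matrix

Let $f_j$ be the multiplicity of the part $j$. For an interval $I$ of positive integers, put $f(I)=\sum_{j\in I}f_j$. The next lemma restates the characterisation in [GMP]. We include a proof.

**Lemma 5.** A partition is an ice pile if and only if
$$f(I)\le k|I|+1\quad\text{for every interval } I. \tag{1}$$

*Proof.* The partition $(n)$ satisfies (1). Consider an allowed move from a partition satisfying (1). Before the move, at most $k-1$ parts lie in the open interval $(v,u)$. The count $f(I)$ can increase only if $\max I=u-1$ or $\min I=v+1$. If such an $I$ lies in $(v,u)$, its new count is at most $k+1$. Otherwise $I$ is the disjoint union of $(v,u)$ and an adjacent interval $I'$. Its count then increases by one, to at most
$$(k|I'|+1)+(k-1)+1\le k|I|+1.$$

Conversely, let $\lambda$ satisfy (1) and have at least two parts. If some part is repeated, let $u=v$ be a part of largest multiplicity. Otherwise let $u>v$ be the two largest parts. Replace $u,v$ by $u+1,v-1$ to obtain $\lambda^*$. Then $\lambda^*\to\lambda$ is an allowed move.

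In passing to $\lambda^*$, a count $f(I)$ increases by at most one, and only if $\min I=u+1$ or $\max I=v-1$. Such an interval has $f(I)\le k|I|$ in $\lambda$. This is clear if all multiplicities are at most $k$. Otherwise $u=v$ and $f_u=k+1$, and it follows from (1) for $I\cup\{u\}$. So $\lambda^*$ satisfies (1). Its sum of squares is larger, so iteration ends at $(n)$. ∎

Set $w_0=0$ and $w_j=\max(0,w_{j-1}+f_j-k)$. Then $w_j$ is the maximum of $0$ and the numbers $f(I)-k|I|$ with $\max I=j$. So (1) says that every $w_j$ is $0$ or $1$.

The transitions $0\to0$, $0\to1$, $1\to0$, $1\to1$ correspond respectively to $f_j\le k$, $f_j=K$, $f_j\le k-1$, $f_j=k$. Put
$$M(y)=\begin{pmatrix}[K]&y^K\\ [k]&y^k\end{pmatrix},\qquad \mathbf e=(1,0),\qquad \mathbf 1=(1,1)^{\mathsf T}.$$
Summing over ice piles with all parts at most $m$, we get
$$\sum_\lambda\prod_{j\le m}y_j^{f_j}=\mathbf e\,M(y_1)\cdots M(y_m)\,\mathbf 1. \tag{2}$$
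In particular, for $|q|<1$,
$$F_k(q):=\sum_{n\ge0}a_k(n)q^n=\lim_{m\to\infty}\mathbf e\,M(q)M(q^2)\cdots M(q^m)\,\mathbf 1 .$$

Since $\det M=y^k$, the Perron eigenvalue of $M(y)$ is $\Lambda_k(y)$. It lies between the entry $[K]$ and the largest row sum $[K+1]$. Hence $1+y\le\Lambda_k(y)\le(1-y)^{-1}$ on $[0,1)$, and
$$\pi^2/12\le A_k\le\pi^2/6. \tag{3}$$

## 3. The generating function near q = 1

Let $S_\delta=\{z:|\arg z|\le\delta\}\cup\{0\}$. The transformation law of Dedekind's eta function reads
$$\Theta(s)=\sqrt{2\pi/s}\;e^{s/24}\prod_{j\ge1}(1-e^{-4\pi^2j/s}),\qquad \operatorname{Re}s>0. \tag{4}$$
Put $H_k(t)=D_k\sqrt{t/(2\pi)}\;\Theta(Kt)$.

**Proposition 6.** There is an absolute $\delta>0$ such that, for $t\in S_\delta$ with $0<|t|\le1$, uniformly in $k$,
$$F_k(e^{-t})=H_k(t)\,e^{A_k/t}\,(1+O(|t|)). \tag{5}$$
For fixed $k$ there are constants $b_0=1,b_1,b_2,\dots$ such that, for every $L\ge1$, as $t\to0$ in $S_\delta$,
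$$F_k(e^{-t})=(k^2+4k)^{-1/4}e^{A_k/t}\Bigl(\sum_{j<L}b_jt^j+O_{k,L}(|t|^L)\Bigr). \tag{6}$$

*Proof.* We use the scaled variables $T=Kt$ and $X$, where $y=e^{-X/K}$. Write $M(y)=[K]\,N(X)$, with
$$N=\begin{pmatrix}1&\alpha\\1-\varepsilon&\varepsilon\end{pmatrix},\qquad 
\varepsilon=\frac{y^k}{[K]}=\frac{e^{X/K}-1}{e^X-1},\qquad 
\alpha=y\varepsilon=\frac{1-e^{-X/K}}{e^X-1}.$$
Then
$$N(X)\binom1r=(1+\alpha r)\binom1{\Phi_X(r)},\qquad \Phi_X(r)=\frac{1-\varepsilon+\varepsilon r}{1+\alpha r},\qquad \Phi_X'(r)=\frac{\det N}{(1+\alpha r)^2}.$$

**Step 1: the entries.** Consider points within distance $1$ of $S_{\pi/4}$. There
$$|e^{\pm X/K}-1|\le C|X|e^{\operatorname{Re}X/2}/K,\qquad \left|\frac X{e^X-1}\right|\le C(1+|X|)e^{-\operatorname{Re}X}.$$
Cauchy's estimates therefore give, for each $m\ge0$,
$$|\varepsilon^{(m)}(X)|+|\alpha^{(m)}(X)|\le C_mK^{-1}e^{-\operatorname{Re}X/4}\qquad(X\in S_{\pi/4}). \tag{7}$$

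**Step 2: contraction.** For real $X\ge0$ we have $\det N=y^k/[K]^2\le K^{-2}$, by the AM–GM inequality. So $(\varepsilon,\alpha)$ belongs to the compact set
$$\mathcal C=\{0\le\alpha\le\varepsilon\le\tfrac12,\ \ |\varepsilon-\alpha(1-\varepsilon)|\le\tfrac14\}.$$
Let $\Delta$ be the complex disc $|r-1|\le\frac12$. On $\mathcal C\times\Delta$ we have $\operatorname{Re}(1+\alpha r)\ge1$ and $|\Phi'(r)|\le\frac14$. Consequently
$$|\Phi(r)-1|\le\frac\alpha{1+\alpha}+\frac18\le\frac{11}{24}<\frac12 .$$

By (7) with $m=1$, the values of $(\varepsilon,\alpha)$ at $X\in S_\delta$ and at $|X|$ differ by $O(\delta)$. By uniform continuity we can fix an absolute $\delta\in(0,\pi/4)$ such that, for $X\in S:=S_\delta$ and $r\in\Delta$,
$$\operatorname{Re}(1+\alpha r)\ge\tfrac12,\qquad|\Phi_X'(r)|\le\tfrac13,\qquad\Phi_X(r)\in\Delta. \tag{8}$$

**Step 3: reduction to a scalar sum.** For $X,T\in S$ define
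$$R_0=1,\qquad R_m(X,T)=\Phi_{X+T}\bigl(R_{m-1}(X+T,T)\bigr).$$
By (8), $R_m$ converges uniformly to a function $R$ with values in $\Delta$, and
$$R(X,T)=\Phi_{X+T}\bigl(R(X+T,T)\bigr). \tag{9}$$

We claim that each derivative $\partial_X^i\partial_T^jR_m$ is bounded on $S\times S$, uniformly in $m$ and $k$. Use induction on $(i+j,j)$ in lexicographic order. For $i+j\ge1$, the chain rule gives
$$\partial_X^i\partial_T^jR_m(X,T)=\Phi'_{X+T}\bigl(R_{m-1}(X+T,T)\bigr)\cdot(\partial_X^i\partial_T^jR_{m-1})(X+T,T)+E.$$
Here $E$ is a fixed polynomial in earlier derivatives of $R_{m-1}$ and in derivatives of $(X,r)\mapsto\Phi_X(r)$. The latter are bounded by (7) and (8). So the suprema $\sigma_m$ of the derivative in question satisfy $\sigma_m\le\sigma_{m-1}/3+C_{ij}$, which proves the claim.

By Arzelà–Ascoli, all derivatives of $R_m$ converge locally uniformly on $S\times S$. Thus $R$ is holomorphic in the interior and smooth up to the boundary, with the same bounds.

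Applying the matrices from right to left gives
$$\mathbf e\,N(T)N(2T)\cdots N(mT)\,\mathbf 1=\prod_{j=1}^m\bigl(1+\alpha(jT)R_{m-j}(jT,T)\bigr).$$
Put $g(X,T)=\log(1+\alpha(X)R(X,T))$, with the principal logarithm. This function and each of its derivatives are $O(K^{-1}e^{-\operatorname{Re}X/4})$. Now let $m\to\infty$, using dominated convergence and $[K]_{q^j}=(1-q^{Kj})/(1-q^j)$. We obtain
$$F_k(e^{-t})=\frac{\Theta(Kt)}{\Theta(t)}\exp\Bigl(\frac{\pi^2}{6t}\Bigl(1-\frac1K\Bigr)+\sum_{j\ge1}g(jT,T)\Bigr). \tag{10}$$

**Step 4: expansion of the sum.** Put $g_i(X)=\partial_T^ig(X,0)/i!$. By Taylor's theorem,
$$g(X,T)=\sum_{i=0}^Lg_i(X)T^i+O_L\bigl(K^{-1}|T|^{L+1}e^{-\operatorname{Re}X/4}\bigr).$$
Summed over $X=T,2T,\dots$, the error is $O_L(|T|^L/K)$.

Apply the Euler–Maclaurin formula to $u\mapsto g_i(uT)$, and rotate the integral to the real axis. For every $\ell\ge0$ this gives
$$\sum_{j\ge1}g_i(jT)=\frac1T\int_0^\infty g_i-\sum_{m=1}^{\ell}\frac{B_m}{m!}g_i^{(m-1)}(0)T^{m-1}+O_{i,\ell}(|T|^\ell/K), \tag{11}$$
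where $B_1=\frac12$, $B_2=\frac16,\dots$ are the Bernoulli numbers. Neither estimate requires $T$ to be small. Taking $\ell=L-i$, we get
$$\sum_{j\ge1}g(jT,T)=\sum_{i=-1}^{L-1}\gamma_iT^i+O_L(|T|^L/K), \tag{12}$$
where the $\gamma_i$ do not depend on $L$, and
$$\gamma_{-1}=\int_0^\infty g_0,\qquad\gamma_0=-\tfrac12g_0(0)+\int_0^\infty g_1 .$$
For $L=1$ the error in (12) is $O(|t|)$, uniformly in $k$.

**Step 5: the first two coefficients.** Let $X\ge0$ be real, and put $r=R(X,0)$. By (9), $(1,r)^{\mathsf T}$ is a positive eigenvector of $N$. Its eigenvalue $\mu=1+\alpha r$ is therefore $\Lambda_k(y)/[K]$. Since $g_0=\log\mu$ and $\int_0^1\log[K]\,dy/y=\frac{\pi^2}6(1-\frac1K)$,
$$\frac{\gamma_{-1}}K=A_k-\frac{\pi^2}6\Bigl(1-\frac1K\Bigr)=O(K^{-2}). \tag{13}$$

Put $\kappa=\Phi_X'(r)=\det N/\mu^2$. Differentiating (9) at $T=0$ gives $\partial_TR=r'+\kappa\,\partial_TR$. Hence
$$g_1=\frac{\alpha r'}{\mu(1-\kappa)}.$$
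The second eigenvalue of $N$ is $\mu\kappa=1+\varepsilon-\mu$, so $\mu(1-\kappa)=1-\varepsilon+2\alpha r$. The equation $\Phi_X(r)=r$ reads
$$\alpha r^2=(1-\varepsilon)(1-r).$$
Together these give $(1-r)\mu(1-\kappa)=\alpha r(2-r)$. So $g_1$ is an exact derivative:
$$g_1=\frac{(1-r)r'}{r(2-r)}=\frac12\,\frac d{dX}\log\bigl(r(2-r)\bigr).$$

As $X\to\infty$ we have $r\to1$. At $X=0$ we have $\alpha=\varepsilon=1/K$, so $r^2=k(1-r)$ and $(K+r)(1-r)=1$. With this value of $r$,
$$e^{-2\gamma_0}=\frac{K+r}K\bigl(1-(1-r)^2\bigr)=\frac{k+2r}K=\frac{\sqrt{k^2+4k}}K.$$
Thus $e^{\gamma_0}=D_k$.

Insert (12) and (13) in (10). Taking $L=1$ and applying (4) to $\Theta(t)$ proves (5). For fixed $k$, (4) gives $\Theta(Kt)/\Theta(t)=K^{-1/2}e^{kt/24}(1+O_{k,L}(|t|^L))$, and (6) follows. ∎

## 4. The generating function away from q = 1

**Proposition 7.** For each $\eta>0$ there is $c>0$ such that, for all $k$, all $0<\tau\le1$ and all $\eta\tau\le|\theta|\le\pi$,
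$$|F_k(e^{-\tau+i\theta})|\le e^{-c/\tau}F_k(e^{-\tau}).$$

*Proof.* Put $\rho=e^{-\tau}$. Let $\mathbb P_\tau$ give each ice pile $\lambda$ the probability $\rho^{|\lambda|}/F_k(\rho)$. We must bound $|\mathbb E_\tau e^{i\theta|\lambda|}|$.

Let $j_0=\lceil1/\tau\rceil+1$. Let $J$ be a finite set of integers $j\ge j_0$ in one residue class modulo $3$. Call $j\in J$ *free* if $(f_{j-1},f_j,f_{j+1})$ is $(0,0,0)$ or $(0,1,0)$. Let $Z$ be the set of free indices.

In any ice pile, replacing this triple by either pattern gives an ice pile. Indeed, the replacement makes $w_{j-1}=w_j=w_{j+1}=0$ and does not increase any later $w_i$. This has two consequences.

1. Given all multiplicities outside its triple, $j$ is free with probability at least $\prod_{i=j-1}^{j+1}(1-\rho^i)\ge(1-e^{-1})^3>\frac14$.
2. Given $Z$ and all $f_i$ with $i\notin Z$, the variables $f_j$ for $j\in Z$ are independent. They take the values $0$ and $1$ with odds $1:\rho^j$.

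Put $u_j=|1+\rho^je^{ij\theta}|/(1+\rho^j)$. Then
$$1-u_j\ge\tfrac12(1-u_j^2)\ge\tfrac14\rho^j(1-\cos j\theta).$$
Use the second fact, and then apply the first to one of the disjoint triples at a time:
$$|\mathbb E_\tau e^{i\theta|\lambda|}|\le\mathbb E_\tau\prod_{j\in Z}u_j\le\prod_{j\in J}\Bigl(1-\frac{1-u_j}4\Bigr)\le\exp\Bigl(-\frac1{16}\sum_{j\in J}\rho^j(1-\cos j\theta)\Bigr).$$
Let $J$ exhaust the best of the three residue classes. The last sum then tends to at least one third of
$$\sum_{j\ge j_0}\rho^j(1-\cos j\theta)\ge\rho^{j_0}\Bigl(\frac1{1-\rho}-\frac1{|1-\rho e^{i\theta}|}\Bigr).$$
Finally, $\rho^{j_0}\ge e^{-3}$, $1-\rho\le\tau$, and
$$|1-\rho e^{i\theta}|^2=(1-\rho)^2+4\rho\sin^2(\theta/2)\ge\Bigl(1+\frac{4\eta^2}{e\pi^2}\Bigr)(1-\rho)^2 .$$
So the sum is at least a positive constant times $1/\tau$. ∎

## 5. Extracting the coefficients

Put $\tau=\sqrt{A_k/n}$, $\nu=\sqrt{A_kn}$ and $\eta=\min(\delta,\frac14)$. By (3), $\nu\asymp1/\tau\asymp\sqrt n$ uniformly in $k$. Using the definition of $\Theta$ for $|s|\ge1$ and (4) for $|s|\le1$, we have
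$$|\Theta(s)|\asymp1+|s|^{-1/2}\qquad(s\in S_{\pi/4}\setminus\{0\}). \tag{14}$$

**Proof of Theorem 1.** For bounded $n$, both $a_k(n)$ and the main term are $\asymp1$ uniformly in $k$. So we may assume that $n$ is large. By Cauchy's formula, with $t=\tau(1+iv)$,
$$a_k(n)=\frac\tau{2\pi}\int_{|v|\le\pi/\tau}F_k(e^{-t})e^{nt}\,dv. \tag{15}$$
By Proposition 7 and (5), the range $|v|>\eta$ contributes $O(H_k(\tau)e^{2\nu-c/\tau})$.

By (14), the function $v\mapsto H_k(\tau(1+iv))/H_k(\tau)$ is holomorphic and bounded by an absolute constant on the complex disc $|v|\le\frac12$. For $|v|\le\eta$ it is therefore $1+hv+O(v^2)$, with $h=O(1)$. Also
$$\frac{A_k}t+nt=2\nu-\frac{\nu v^2}{1+v^2}+\frac{i\nu v^3}{1+v^2}.$$
By (5), the integrand on $[-\eta,\eta]$ equals
$$H_k(\tau)e^{2\nu}e^{-\nu v^2/(1+v^2)}\Bigl(1+hv+\frac{i\nu v^3}{1+v^2}+O(\tau+v^2+\nu v^4+\nu^2v^6)\Bigr).$$
The two odd terms integrate to zero. Laplace's method gives
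$$a_k(n)=\frac\tau{2\pi}H_k(\tau)e^{2\nu}\sqrt{\frac\pi\nu}\,\bigl(1+O(n^{-1/2})\bigr).$$
Substituting $H_k$, $\tau$ and $\nu$ yields the stated formula. ∎

**Proof of the expansion in Theorem 2.** Fix $k$ and insert (6) in the range $|v|\le\eta$ of (15). The remainder contributes $O(\tau^{L+1}\nu^{-1/2}e^{2\nu})$. Each main term gives a modified Bessel function:
$$\frac1{2\pi i}\int_{\tau(1-i\eta)}^{\tau(1+i\eta)}t^je^{A_k/t+nt}\,dt=\tau^{j+1}\Bigl(I_{j+1}(2\nu)+O_j(e^{(2-c')\nu})\Bigr),\qquad c'=\frac{\eta^2}{1+\eta^2}.$$
To see this, close the segment around $0$ along the circle $|t|=\tau\sqrt{1+\eta^2}$. On the added arc, $\operatorname{Re}(A_k/t+nt)\le(2-c')\nu$. The closed integral is evaluated from $e^{\nu(u+1/u)}=\sum_{m\in\mathbb Z}I_{|m|}(2\nu)u^m$.

The classical expansion
$$I_m(z)\sim \frac{e^z}{\sqrt{2\pi z}}\Bigl(1-\frac{4m^2-1}{8z}+\cdots\Bigr)$$
now gives the expansion in Theorem 2, with
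$$c_{k,1}=b_1\sqrt{A_k}-\frac3{16\sqrt{A_k}}. \tag{16}$$
The constants for $k=1$ are evaluated in Section 6. ∎

**Consequences.**

(a) Let $k\to\infty$ in Theorem 1. Then $A_k\to\pi^2/6$ by (13), while $D_k$ and the $\Theta$ factor tend to $1$. We recover the Hardy–Ramanujan formula
$$p(n)=\frac{e^{\pi\sqrt{2n/3}}}{4\sqrt3\,n}\bigl(1+O(n^{-1/2})\bigr).$$

(b) Suppose $k/\sqrt n\to c\in(0,\infty)$. By (13), $2\sqrt{A_kn}=\pi\sqrt{2n/3}-\pi^2/(6K\tau)+o(1)$. So the proportion of partitions that are reachable has a limit:
$$\frac{a_k(n)}{p(n)}\longrightarrow\prod_{j\ge1}\bigl(1-e^{-\pi cj/\sqrt6}\bigr).$$

(c) Theorem 2 with $L=2$ gives $a_1(n+1)/a_1(n)=1+\sqrt{A_1/n}+O(1/n)$. So the duplication step of [LMMP] adds asymptotically $\sqrt{A_1/n}\,|SPM(n)|$ elements.

## 6. The constants for sand piles

Let $k=1$, and write $y=e^{-x}=s/(1-s^2)$ with $0<s\le1/\varphi$. In the notation of Step 5,
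$$\Lambda_1=\frac1{1-s},\qquad r=1-s^2,\qquad\kappa=\frac{s(1-s)}{1+s},\qquad\frac{ds}{dx}=-\frac{s(1-s^2)}{1+s^2}.$$

**The constant $A_1$.** We have
$$A_1=\int_0^{1/\varphi}-\log(1-s)\Bigl(\frac1s+\frac1{1-s}-\frac1{1+s}\Bigr)ds.$$
The first term is the classical value $\operatorname{Li}_2(1/\varphi)=\pi^2/10-\log^2\varphi$. The second is $2\log^2\varphi$. With $w=(1-s)/2$, the third is
$$\Bigl[-\log(2w)\log(1-w)-\operatorname{Li}_2(w)\Bigr]_{w=(3-\sqrt5)/4}^{w=1/2}.$$
At the lower limit, $2w=\varphi^{-2}$ and $1-w=\varphi/2$. Since $\operatorname{Li}_2(\frac12)=\pi^2/12-\frac12\log^22$, the three terms sum to the stated value.

**The constant $b_1$.** We return to the variables $x=X/2$ and $t=T/2$, which leaves the form of (9) and (11) unchanged. Primes now denote $d/dx$. We also absorb $\log(1+y)$ into $g_0$, so that $g_0=\log\Lambda_1$ and $\log F_1(e^{-t})=\sum_jg(jt,t)$. Then (11) gives
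$$b_1=-\frac{g_0'(0)}{12}-\frac{g_1(0)}2+\int_0^\infty g_2\,dx.$$

Write $R=r+r_1t+r_2t^2+\cdots$ and $\beta=\alpha/\mu=y^2/\Lambda_1$. The second derivative of $\Phi$ in $r$, at the fixed point, is $-2\kappa\beta$. Expanding (9) about $r(x+t)$ gives
$$(1-\kappa)r_1=r',\qquad(1-\kappa)r_2=\tfrac12r''+(\kappa r_1)'-\kappa\beta r_1^2 .$$
Moreover $g_1=\beta r_1$ and $g_2=\beta r_2-g_1^2/2$. Put $\omega=\frac{1+\kappa}{1-\kappa}=\frac{1+2s-s^2}{1+s^2}$. Substitution yields
$$g_1=\frac{2s^4}{(1+s^2)^2},\qquad g_2=\frac12(g_1\omega)'+\frac{g_1\omega}{(1+s^2)^2}.$$

At $x=0$ we have $s=1/\varphi$, so
$$-\frac{g_0'}{12}=\frac{1+1/\sqrt5}{24},\qquad-\frac{g_1(1+\omega)}2=-\frac2{5\sqrt5}.$$
With $s=\tan(\theta/2)$, the remaining integral is
$$\int_0^\infty\frac{g_1\omega\,dx}{(1+s^2)^2}=\frac18\int_0^{\arctan2}\Bigl(\sin^3\theta+\frac{\sin^4\theta}{\cos\theta}\Bigr)d\theta=\frac1{12}+\frac38\log\varphi-\frac{13}{30\sqrt5}.$$
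The sum of these three quantities is $b_1=\frac18+\frac38\log\varphi-\frac{19}{24\sqrt5}$. By (16), this completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Constants may now depend on $k$. The characteristic polynomial of $M(y)$ has discriminant $[k]^2+4y^K[k]\ge1$. So $\Lambda_k$ is smooth on $[0,e]$, with $\Lambda_k(0)=1$. Its eigenvector
$$\mathbf v(y)=\Bigl(1,\ \frac{[k]}{\Lambda_k(y)-y^k}\Bigr)^{\mathsf T}$$
is smooth and positive there, and $\mathbf v(0)=\mathbf 1$. Hence, coordinatewise,
$$e^{-C|y-z|}\,\mathbf v(y)\le\mathbf v(z)\le e^{C|y-z|}\,\mathbf v(y)\qquad(y,z\in[0,e]).$$
The matrices $M(y)$ are nonnegative, so we can apply this comparison from right to left. With $y_{\ell+1}=0$, we get
$$\Bigl|\log\bigl(\mathbf e\,M(y_1)\cdots M(y_\ell)\mathbf 1\bigr)-\sum_{j\le\ell}\log\Lambda_k(y_j)\Bigr|\le C\sum_{j\le\ell}|y_{j+1}-y_j|. \tag{17}$$

Let $|\xi|\le1$. Take $y_j=e^{-j\tau}$ for $j<m$ and $y_j=e^{\xi-j\tau}$ for $j\ge m$. The right side of (17) is then $O(1)$.

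Put $\psi(x)=\log\Lambda_k(e^{-x})$. Both $\psi$ and $\psi'$ are $O(e^{-x})$ on $[-1,\infty)$. With $\mathbb P_\tau$ as in Section 4, (2) and (17) give, uniformly in $m$,
$$\begin{aligned}\log\mathbb E_\tau e^{\xi\lambda'_m}&=\sum_{j\ge m}\bigl(\psi(j\tau-\xi)-\psi(j\tau)\bigr)+O(1)\\&=\frac1\tau\int_{m\tau-\xi}^{m\tau}\psi+O(1)=\frac{\xi\,\psi(m\tau)}\tau+O\Bigl(1+\frac{\xi^2}\tau\Bigr).\end{aligned}$$
For $0\le u\le1/\tau$, apply Markov's inequality with $\xi$ a small constant multiple of $\pm\tau u$. This gives
$$\mathbb P_\tau\bigl(|\lambda'_m-\psi(m\tau)/\tau|>u\bigr)\le Ce^{-c\tau u^2}.$$

Conditioned on $|\lambda|=n$, the measure $\mathbb P_\tau$ is uniform on $IPM_k(n)$. By Theorem 2 and (6),
$$\mathbb P_\tau(|\lambda|=n)=\frac{a_k(n)e^{-n\tau}}{F_k(e^{-\tau})}\asymp n^{-3/4}.$$
So under the uniform measure, a deviation larger than $u$ for some $m\le n$ has probability $O(n^{7/4}e^{-c\tau u^2})$. For $m>n$ we have $\lambda'_m=0$ and $\psi(m\tau)/\tau=O(1)$. Taking $u$ to be a large multiple of $n^{1/4}\sqrt{\log n}$ proves the theorem. ∎

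## 8. Proof of Theorem 4

We derive a recurrence on the number of parts and solve it by the standard method of binary splitting.

Write $M(y)=\sum_{f=0}^KE_fy^f$, and note that $E_0=\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$ is idempotent. Define the formal series
$$V(z)=\lim_{\ell\to\infty}M(zq)\cdots M(zq^\ell)\mathbf 1=\sum_{m\ge0}V_m(q)z^m .$$
Here $V_0=\mathbf 1$, and we set $V_m=0$ for $m<0$. By (2), $\mathbf eV_m$ is the generating function of ice piles with $m$ parts. Their multiplicities are at most $K$, so they have size at least $m^2/(2K)$. We therefore need only $m\le m_0=\lceil\sqrt{2Kn}\,\rceil$.

From $V(z)=M(zq)V(zq)$ and $E_0^2=E_0$ we get
$$(1-q^m)V_m=q^m\bigl((1-q^m)\,\mathrm{Id}+q^mE_0\bigr)\sum_{f=1}^KE_fV_{m-f}.$$
Let $Y_m$ be the vector $(V_m,\dots,V_{m-k},\sum_{i\le m}\mathbf eV_i)$, of length $2K+1$. The recurrence has the form $(1-q^m)Y_m=Q_mY_{m-1}$. The entries of $Q_m$ are integer polynomials of degree at most $2m$, whose coefficients have absolute values summing to $O_k(1)$. Thus $F_k \bmod q^{n+1}$ is the last coordinate of
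$$\frac{Q_{m_0}\cdots Q_1Y_0}{\prod_{m\le m_0}(1-q^m)}\bmod q^{n+1}.$$

Compute the numerator and denominator by balanced product trees. A product of at most $b$ consecutive factors has degree $O(bm_0)$ and coefficients of $O(b)$ bits. Two $\ell$-bit integers can be multiplied in $O(\ell\log\ell)$ bit operations [HH]. By Kronecker substitution, multiplying two such products therefore costs $O(b^2m_0\log n)$.

The corresponding level of the tree has $O(m_0/b)$ multiplications. Summing over $b=1,2,4,\dots$ gives $O(m_0^3\log n)=O(n^{3/2}\log n)$.

Up to degree $n$, the reciprocal of the denominator has coefficients between $0$ and $p(n)$, so they have $O(\sqrt n)$ bits. A Newton step to precision $q^\ell$ costs $O(\ell\sqrt n\log n)$. The inversion and the final multiplication thus also cost $O(n^{3/2}\log n)$.

Finally, Theorem 2 gives $\sum_{i\le n}\log a_k(i)\asymp n^{3/2}$, which is the order of the output length. ∎

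## References

- [CG] S. Corteel and D. Gouyou-Beauchamps, Enumeration of sand piles, *Discrete Math.* 256 (2002), 625–643.
- [FM] W. Fang and R. Mantaci, A recursive structure of sand pile model and its applications, arXiv:1508.07705.
- [Fr] B. Fristedt, The structure of random partitions of large integers, *Trans. Amer. Math. Soc.* 337 (1993), 703–735.
- [GMP] E. Goles, M. Morvan and H. D. Phan, Sandpiles and order structure of integer partitions, *Discrete Appl. Math.* 117 (2002), 51–64.
- [Ha] P. Hagis, Partitions with a restriction on the multiplicity of the summands, *Trans. Amer. Math. Soc.* 155 (1971), 375–384.
- [HH] D. Harvey and J. van der Hoeven, Integer multiplication in time O(n log n), *Ann. of Math.* 193 (2021), 563–617.
- [KR] D. M. Kane and R. C. Rhoades, A proof of Andrews' conjecture on partitions with no short sequences, arXiv:1204.4738.
- [LMMP] M. Latapy, R. Mantaci, M. Morvan and H. D. Phan, Structure of some sand piles model, *Theoret. Comput. Sci.* 262 (2001), 525–556; arXiv:cs/0008002.
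- [Reg] Asymptotic formula for (t+1)-regular partitions, arXiv:2603.19691 (2026).
- [Wr] E. M. Wright, Stacks (II), *Quart. J. Math. Oxford* 22 (1971), 107–116.
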